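# The essentially free spectrum contains all successor cardinals or none

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: Mekler, Shelah and Spinas proved that a variety with an almost free, essentially free, non-free algebra of some cardinality $(\mu^{\aleph_0})^+$ has such algebras in all successor cardinalities. We give a short elementary proof. It needs no assumption on cardinal arithmetic, and so it also proves the conjecture of Mekler and Shelah on the essentially free spectrum.

## Introduction and notation

Fix a variety $T$ in a countable vocabulary. All algebras and free products are taken in $T$. We write $\langle S\rangle$ for the subalgebra generated by $S$ and $F(X)$ for the free algebra with basis $X$. If there are no constants, $F(\emptyset)$ is empty. A map is **over** $S$ if it fixes $S$ pointwise.

Put $A[X]=A*F(X)$. Thus a homomorphism from $A[X]$ amounts to a homomorphism from $A$ together with an arbitrary map on $X$. A nonempty $A$ is a retract of $A[X]$, and we regard it as a subalgebra. If $B$ is a basis of $A$, then $B\cup X$ is a basis of $A[X]$. For algebras $M\subseteq N$ and an ordinal $\beta>0$, the **free product of $\beta$ copies of $N$ over $M$** is written $*_M\{N:\alpha<\beta\}$. A homomorphism from it amounts to a family of $\beta$ homomorphisms from $N$ which agree on $M$.

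An algebra $P$ is **essentially free** if $P[Y]$ is free for some $Y$. An algebra of regular uncountable cardinality $\lambda$ is **almost free** if it is the union of an increasing continuous chain of length $\lambda$ of free subalgebras of size $<\lambda$. The **essentially free spectrum** $\mathrm{EINC}(T)$ consists of those $\lambda$ in which some almost free, essentially free algebra fails to be free. As in [MeSh2], we leave singular cardinals out of this definition. With the notion of almost freeness appropriate to them, they are excluded by Shelah's compactness theorem [Sh].

Mekler and Shelah [MeSh2] conjectured that a nonempty $\mathrm{EINC}(T)$ is exactly the class of infinite successor cardinals. For varieties in which the construction principle fails, this follows from [MeSh1]. Mekler, Shelah and Spinas [MeShSp] showed that $\mathrm{EINC}(T)$ contains no limit cardinal. Their main theorem says that it contains all successor cardinals as soon as it contains one of the form $(\mu^{\aleph_0})^+$. That theorem is a special case of the following.

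**Theorem.** *If $T$ has an uncountable algebra which is essentially free but not free, then $\kappa^+\in\mathrm{EINC}(T)$ for every infinite cardinal $\kappa$.*

In Section 1 we show that an essentially free algebra $P$ is free if finitely many of the auxiliary generators $Y$ can always be moved into $P$ by a suitable automorphism of $P[Y]$. In Section 2 we obtain these automorphisms from the assumption $\kappa^+\notin\mathrm{EINC}(T)$. The proof in [MeShSp] has to find many copies of a whole countable algebra inside $P$, which is why it counts isomorphism types and needs $\mu^{\aleph_0}=\mu$. Here only finitely many elements have to be copied. We use no elementary submodels, no stationary sets and no intermediate property of $T$, and the proof relies on none of the cited results.

Several ingredients are borrowed. The algebra $R$ of Section 2 is the one constructed in [MeShSp, Theorem 2.2]. Lemma 1.1 is a form of fact (10) in the proof of their Theorem 2.3, and the closing-off behind it goes back to Kaplansky [Ka]. Spare basis elements are exploited in a similar way in [MeShSp, §1] and [MeSh2, §3]. Theorem 1.3 is in the spirit of the freeness criteria of Bass [Ba] for projective modules and of Shchepin [Sc] for projective Boolean algebras.

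## 1. Absorbing algebras are free

Let $P$ be essentially free of uncountable cardinality $\lambda$, and fix a presentation
$$G=P[Y]=F(X).$$
Call a set **small** if it has size $<\lambda$.

Fix a retraction $r:G\to P$. For each $g\in G$ choose a finite set $s(g)\subseteq G$ such that
$$r(g)\in s(g),\qquad g\in\langle s(g)\cap X\rangle,\qquad g\in\langle s(g)\cap(P\cup Y)\rangle .$$
Call $C\subseteq G$ **closed** if $s(g)\subseteq C$ for all $g\in C$. Unions and intersections of closed sets are closed, and every element of $G$ lies in a countable closed set. Put
$$X_C=X\cap C,\qquad Y_C=Y\cap C,\qquad P_C=\langle P\cap C\rangle .$$

**Lemma 1.1.** *If $C$ is closed, then $\langle C\rangle=F(X_C)=P_C[Y_C]$. Hence, if $B$ is a basis of $P_C$, then $B\cup Y_C\cup(X\setminus C)$ is a basis of $G$.*

PROOF: We may assume $C\ne\emptyset$. Since $C$ is closed, each of $X_C$ and $P_C\cup Y_C$ generates $\langle C\rangle$, and $r$ maps $\langle C\rangle$ into $P_C$. Let $\pi$ be a retraction of $F(X)$ onto $F(X_C)$. Then $r\pi$ retracts $P$ onto $P_C$. So every homomorphism from $P_C$ extends to $P$, and then, with arbitrarily prescribed values on $Y_C$, to $P[Y]$. Restricting to $\langle C\rangle$, we see that $\langle C\rangle$ has the universal property of $P_C[Y_C]$. The last assertion follows from $G=\langle C\rangle[X\setminus C]$. $\square$

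**Definition 1.2.** $P$ is **absorbing** (for the given presentation) if for every infinite small $S\subseteq P$ and every finite $U\subseteq Y$, some automorphism of $G$ over $S$ maps $U$ into $P$.

The same then holds for every small $S\subseteq P$ and every finite $U\subseteq G$. Indeed, after enlarging $S$ we have $U\subseteq\langle S\cup U'\rangle$ for some finite $U'\subseteq Y$, and it suffices to move $U'$ into $P$.

**Theorem 1.3.** *If $P$ is absorbing, then $P$ is free.*

PROOF: Call $B$ **good** if it is a small subset of $P$ and is contained in a basis of $G$. We first note:

(1) If $B$ is good and $a\in P$, then there is a good $B'\supseteq B$ such that $B'\setminus B$ is finite and $a\in\langle B'\rangle$.

To see this, extend $B$ to a basis $J$ of $G$ and take a finite $U\subseteq J$ with $a\in\langle U\rangle$. Let $\sigma$ be an automorphism over $B\cup\{a\}$ with $\sigma(U)\subseteq P$. Then $B'=B\cup\sigma(U)$ is contained in the basis $\sigma(J)$, and $a=\sigma(a)\in\langle B'\rangle$.

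Let $P=\{a_\alpha:\alpha<\lambda\}$. We construct increasing continuous chains of closed sets $C_\alpha$ and of bases $B_\alpha$ of $P_{C_\alpha}$, with $|C_\alpha|\le|\alpha|+\aleph_0$ and $a_\alpha\in C_{\alpha+1}$. Then $\bigcup_{\alpha<\lambda}B_\alpha$ is a basis of $P$. Start with $C_0=B_0=\emptyset$, and take unions at limits.

For the successor step, $B^0=B_\alpha$ is good by Lemma 1.1. Let $D_0$ be a countable closed set containing $a_\alpha$. Given $B^n$ and $D_n$, obtain $B^{n+1}$ by applying (1) to $B^n$ and an element of $P\cap D_n$. Then choose a countable closed $D_{n+1}\supseteq D_n\cup(B^{n+1}\setminus B^n)$. By dovetailing, arrange that every element of every $P\cap D_n$ is treated at some step. Put
$$C_{\alpha+1}=C_\alpha\cup\bigcup_n D_n,\qquad B_{\alpha+1}=\bigcup_n B^n .$$
Then $B_{\alpha+1}$ generates $P_{C_{\alpha+1}}$. It does so freely, since each of its finite subsets is contained in a basis of $G$. $\square$

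As a first application we recover the result of [MeShSp, §1]. It is not needed for the Theorem.

**Corollary 1.4.** *If $\lambda$ is a regular limit cardinal and $P$ is almost free, then $P$ is free.*

PROOF: Let $(A_\nu)_{\nu<\lambda}$ witness almost freeness, and let $S,U$ be as in Definition 1.2. Take a small closed $C_0\supseteq S\cup U$ with $|P\cap C_0|>|S|$. Choose small closed sets $C_0\subseteq C_1\subseteq\cdots$ and ordinals $\nu_0<\nu_1<\cdots$ with $P\cap C_n\subseteq A_{\nu_n}\subseteq C_{n+1}$. For $C=\bigcup_nC_n$, the algebra $P_C=A_{\sup_n\nu_n}$ has a basis $B$ of size $>|S|$. Take $B_0\subseteq B$ with $|B_0|\le|S|$ and $S\subseteq\langle B_0\rangle$. In the basis $B\cup Y_C\cup(X\setminus C)$ of $G$, interchange the elements of $U$ with distinct elements of $B\setminus B_0$. This shows that $P$ is absorbing. $\square$

## 2. EINC(*T*) contains all successor cardinals or none

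We prove the Theorem in contrapositive form.

**Theorem 2.1.** *Suppose that $\kappa$ is infinite and $\kappa^+\notin\mathrm{EINC}(T)$. Then every uncountable essentially free algebra $P$ is free.*

PROOF: We keep the notation of Section 1. By adding the same new generators to $X$ and to $Y$, choose the presentation so that $|X\cap Y|>\lambda+\kappa$. Let $S\subseteq P$ have infinite size $\mu<\lambda$, and let $U\subseteq Y$ be finite. By Theorem 1.3 it suffices to move $U$ into $P$ by an automorphism of $G$ over $S$.

*Step 1: enlarging $S$.* A **condition** is a finite list of terms $t_1(\bar x),\dots,t_l(\bar x)$ in a nonempty finite tuple of variables, with parameters from $G$. A **solution** is a tuple of distinct elements of $X$ at which all these terms take values in $P$. There is a closed $C\supseteq S$ of size $\mu$ such that:

(2) If a condition with parameters in $C$ has a solution in $X\setminus C$, then it has infinitely many pairwise disjoint solutions in $X\setminus C$.

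The argument is familiar from the $\Delta$-system lemma. Let $C$ be the union of closed sets $S\subseteq C_0\subseteq C_1\subseteq\cdots$ of size $\mu$, chosen as follows. For each of the $\mu$ conditions with parameters in $C_n$, if some subset of $G$ of size $\le\mu$ meets all its solutions, include one such subset in $C_{n+1}$. Now suppose that a condition with parameters in $C$ has a solution disjoint from $C$. Then no set of size $\le\mu$ meets all its solutions. So we can successively choose solutions disjoint from $C$ and from the earlier ones, proving (2).

Permutations of $Y$ induce automorphisms of $G$ over $P$. Applying one of these first, we may assume that
$$U\subseteq(X\cap Y)\setminus C .$$

*Step 2: an algebra of size $\kappa^+$.* Pick $a\in P\setminus\langle C\rangle$ and $b\in S$, and let $D$ be a countable closed set containing $a$ and $b$. Put
$$H=\langle C\cap D\rangle,\quad M=P_{C\cap D},\quad N=P_D,\quad V=X_D\setminus C,\quad W=Y_D\setminus C .$$
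By Lemma 1.1, $H$ is free and
$$H=M[Y_{C\cap D}],\qquad \langle D\rangle=H[V]=N[Y_{C\cap D}\cup W].$$
Note that $b\in H$ and $a\in N\setminus H$. In particular $V\neq\emptyset$.

For $\alpha<\kappa^+$ let $e_\alpha:H[V]\to H[V\times\kappa^+]$ be the embedding over $H$ with $e_\alpha(v)=(v,\alpha)$. For $0<\beta\le\kappa^+$ put
$$Q_\beta=\Big\langle\bigcup_{\alpha<\beta}e_\alpha(N)\Big\rangle,\qquad Z_\beta=Y_{C\cap D}\cup\bigcup_{\alpha<\beta}e_\alpha(W).$$
A homomorphism from $H[V\times\beta]$ amounts to $\beta$ homomorphisms from $\langle D\rangle$ which agree on $H$. This in turn amounts to $\beta$ homomorphisms from $N$ which agree on $M$, one map on $Y_{C\cap D}$, and $\beta$ maps on $W$. Therefore $Q_\beta\cong *_M\{N:\alpha<\beta\}$ and
$$Q_\beta[Z_\beta]=H[V\times\beta],\quad\text{which is free.}\tag{3}$$

Let $K$ be a set of $\kappa$ new generators, and put $R=Q_{\kappa^+}[K]$ and $Z=Z_{\kappa^+}$. We check three properties of $R$.

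- $R$ is essentially free, since $R[Z]=H[V\times\kappa^+][K]$ by (3).
- $R$ has size $\kappa^+$, since the elements $e_\alpha(a)$ are distinct. Indeed, consider the homomorphism $H[V\times\kappa^+]\to H[V]$ over $H$ which sends each $(v,\alpha)$ to $v$ and the rest of $V\times\kappa^+$ to $b$. It sends $e_\alpha(a)$ to $a\notin H$, and it sends $e_{\alpha'}(a)$ into $H$ for $\alpha'\ne\alpha$.
- $R$ is almost free. It is the union of the continuous chain of subalgebras $Q_\beta[K]\subseteq H[V\times\beta][K]$ for $0<\beta<\kappa^+$. Each has size $\kappa$. As $|Z_\beta|\le\kappa$, each is isomorphic to $Q_\beta[Z_\beta][K]$, which is free by (3).

Since $\kappa^+\notin\mathrm{EINC}(T)$, the algebra $R$ has a basis $B$, necessarily of size $\kappa^+$.

*Step 3: moving $U$ into $R$.* Put $I=(V\times\kappa^+)\cup U$ and
$$L=H[K][I]=R[Z][U].$$
Then $B\cup Z\cup U$ is a basis of $L$. The subalgebra $H[K]$ of $R[Z]$ has size $\kappa$, so it lies in $\langle B_0\cup Z\rangle$ for some $B_0\subseteq B$ of size $\le\kappa$. Interchange the elements of $U$ with distinct elements of $B\setminus B_0$, and fix the rest of the basis. This defines an automorphism $\sigma$ of $L$ over $H[K]$ with
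$$\sigma^2=\mathrm{id},\qquad\sigma(U)\subseteq R .$$

*Step 4: copying $\sigma$ to $G$.* As $U$ is finite, there are finite sets $E\subseteq N$ and $\Gamma\subseteq\kappa^+$ with
$$\sigma(U)\subseteq\Big\langle K\cup\bigcup_{\alpha\in\Gamma}e_\alpha(E)\Big\rangle .\tag{4}$$
Write the elements of $E$ as $t_1(\bar v),\dots,t_l(\bar v)$, where $\bar v$ is a nonempty tuple of distinct elements of $V$ and the parameters lie in $C\cap D$. Since $E\subseteq P$, the tuple $\bar v$ is a solution of this condition in $X\setminus C$. By (2) there are pairwise disjoint solutions $\bar x_\alpha$, $\alpha\in\Gamma$, in $X\setminus(C\cup U)$.

As $|X\setminus C|\ge\kappa^+$, there is an injection $j:I\to X\setminus C$ which fixes $U$ pointwise and sends $e_\alpha(\bar v)$ to $\bar x_\alpha$ for $\alpha\in\Gamma$. Extend it to a homomorphism $j:L\to G$ over $H$ by sending all of $K$ to $b$. For $\alpha\in\Gamma$ and $k\le l$ we have
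$$je_\alpha(t_k(\bar v))=t_k(\bar x_\alpha)\in P .$$
Since also $b\in P$, (4) gives $j\sigma(U)\subseteq P$.

Define an endomorphism $\tau$ of $G=F(X)$ by
$$\tau(j(i))=j(\sigma(i))\quad(i\in I),\qquad \tau(x)=x\quad(x\in X\setminus j(I)).$$
It is the identity on $F(X_C)=\langle C\rangle$, which contains both $S$ and $j(H[K])$. So $\tau j=j\sigma$ holds on $H[K]$ as well as on $I$, and hence on all of $L$. It follows that $\tau^2j=j\sigma^2=j$, so $\tau^2$ fixes every element of $X$. Thus $\tau$ is an automorphism of $G$ over $S$, and
$$\tau(U)=\tau j(U)=j\sigma(U)\subseteq P .\qquad\square$$

Any member of $\mathrm{EINC}(T)$, whether or not it has the form $(\mu^{\aleph_0})^+$, is witnessed by an uncountable essentially free algebra which is not free. So Theorem 2.1 gives the main theorem of [MeShSp]. Together with Corollary 1.4, it gives the conjecture from [MeSh2].

**Corollary 2.2.** *If $\mathrm{EINC}(T)$ is nonempty, then $\mathrm{EINC}(T)=\{\kappa^+:\kappa\ge\aleph_0\}$.* $\square$
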